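# Local bounds for −Δu = λuᵖ by a single truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the local upper estimate of Bonforte, Grillo and Vázquez for nonnegative weak solutions of $-\Delta u=\lambda u^p$, with explicit constants and in the full range of exponents. Moser iteration is replaced by a weighted mean value inequality, one truncation and Tonelli's theorem. The argument proves boundedness and the quantitative bound at the same time. It uses no Sobolev inequality, no iteration and no prior regularity. We also give short proofs of the accompanying lower, Harnack, absolute and gradient bounds.

## 1. The theorem and its background

Throughout, $d\ge3$, $\lambda>0$ and $p\ge0$, with the convention $u^0=1$. The balls $B_r\subset B_R\subset\mathbb R^d$ are centred at $0$, with $0<r<R$, $\rho=r/R$ and $\omega=|B_1|$. Suprema and infima of measurable functions are essential. For $q>0$ put
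$$
\langle f\rangle_E=\frac1{|E|}\int_E f,\qquad M_q(f;R)=\langle f^q\rangle_{B_R}^{1/q},\qquad \gamma=\frac dq,\qquad \kappa=2\cdot6^{1/q}.
$$
As in [BGV], a *weak solution* is a function $0\le u\in W^{1,2}_{\rm loc}(B_R)$ with $u^p\in L^1_{\rm loc}(B_R)$ and $-\Delta u=\lambda u^p$ in distributions.

**Theorem 1.** *Let $u\not\equiv0$ be a weak solution in $B_R$.*

*(i) Let $p>1$ and $q>d(p-1)/2$. Put $\sigma=2-d(p-1)/q$ and $\mu=\gamma/\sigma=d/(2q-d(p-1))$. Then*
$$
\sup_{B_r}u\le I\,\frac{M_q(u;R)^{1+(p-1)\mu}}{\langle u^{p-1}\rangle_{B_r}^{\,\mu}},
\qquad
I=\kappa\left[\frac{\max\{(1+\gamma)^2,\ 6/\sigma\}}{\rho^d(1-\rho)^2}\right]^{\mu}. \tag{1}
$$

*(ii) Let $0\le p\le1$ and $q>0$. Then $\sup_{B_r}u\le I\,M_q(u;R)$, where*
$$
I=\kappa\left[\frac{\max\{2(1+\gamma),\ 6(d+1)\}}{1-\rho}\right]^{\gamma}\ \ (p<1),
\qquad
I=\kappa\max\left\{\frac{1+\gamma}{1-\rho},\ R\sqrt{3\lambda}\right\}^{\gamma}\ \ (p=1).
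$$

These are the inequalities of the main theorem of Bonforte, Grillo and Vázquez [BGV, Theorem 3.1]. The exponents are the same, and the constants are explicit and independent of $\lambda$ for $p\ne1$. We do not need their restriction $p<p_s=(d+2)/(d-2)$, and no exceptional values of $q$ occur. When $p<p_s$, the choice $q=2d/(d-2)$ is admissible, so every weak solution is locally bounded.

The theorem in [BGV] is worded for subsolutions. For $p\neq1$, however, its proof also uses that $u$ is a supersolution, and the statement is false for general subsolutions. Section 3 gives a counterexample and the correct subsolution estimates. It also shows that the constant printed in [BGV] needs a correction.

### Previous proofs

The proof in [BGV] combines energy estimates for powers of $u$, the Sobolev inequality and an infinite Moser iteration, followed by an estimate of an infinite product. The results were extended to the $p$-Laplacian in [BD].

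The underlying linear fact is the local boundedness of subsolutions of $-\Delta u\le bu$ with unbounded $b$. It has several known proofs.

- One can use De Giorgi or Moser iteration [GT, Chapter 8].
- One can bootstrap the $L^s$ mapping properties of the Green operator, as in [ACM, §1.3.2].
- For potentials in the Kato class there are the probabilistic method of Aizenman and Simon [AS] and the analytic method of Chiarenza, Fabes and Garofalo [CFG].
- Simader [Sim] and Hinz and Kalf [HK] gave elementary treatments of the Kato class through representation and mean value formulas. These are the closest in spirit to this note.

For classical solutions with $1<p<p_s$, blow-up arguments give universal bounds [PQS]. They rely on the Gidas–Spruck Liouville theorem and do not give explicit constants.

### What is new

The contribution is the proof of Proposition 3 below and the direct deduction of Theorem 1 from it. We use the radius in the mean value inequality also as a weight. This turns the local problem into a single integral inequality with a *symmetric* kernel and no boundary terms. One truncation solves that inequality, using only the integrability needed to state the equation. There is no sequence of radii, levels or exponents, no approximation of the potential, and no separate regularity step.

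The ingredients are classical. Condition (3) is Kato's condition, and the bound $v\le2H$ is of the type in Khas'minskii's lemma [K]. Weighting a supremum by the distance to the boundary is a standard device. Lemma 4 is Picone's argument, and its first part also appears in [BGV]. I claim no novelty for the qualitative linear estimate. Unlike Moser's method, the proof as given is specific to the Laplacian.

## 2. Proof of Theorem 1

Let $\Gamma(z)=|z|^{2-d}/(d(d-2)\omega)$ be the Newtonian kernel. We first recall the mean value inequality.

**Lemma 2.** *Let $u,f\in L^1_{\rm loc}(B_R)$, with $f\ge0$ and $-\Delta u\le f$. At every Lebesgue point $x$ of $u$, and for $0<h<R-|x|$,*
$$
u(x)\le\langle u\rangle_{B_h(x)}+\int_{B_h(x)}\Gamma(x-y)f(y)\,dy. \tag{2}
$$

*Proof.* Let $\Gamma_h=\Gamma$ outside $B_h$, and
$$\Gamma_h(z)=\frac{dh^2-(d-2)|z|^2}{2d(d-2)\omega h^d}\quad\text{in }B_h.$$
Then $\Gamma_h\in C^{1,1}$ is nonincreasing in $h$, and $-\Delta\Gamma_h=\mathbf 1_{B_h}/|B_h|$. For $\varepsilon<h$ we have $0\le\Gamma_\varepsilon-\Gamma_h\le\Gamma\mathbf 1_{B_h}$. Test the inequality with $(\Gamma_\varepsilon-\Gamma_h)(x-\cdot)$, which is allowed by mollification, and let $\varepsilon\to0$. ∎

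The next proposition replaces the Moser iteration.

**Proposition 3.** *Let $u,b\ge0$ be measurable, with $u,bu\in L^1_{\rm loc}(B_R)$ and $-\Delta u\le bu$. Suppose that $t>0$ satisfies*
$$
\int_{B_R\cap B_t(x)}\Gamma(x-y)b(y)\,dy\le\frac16\qquad\text{for all }x\in B_R. \tag{3}
$$
*Then, for every $q>0$,*
$$
\sup_{B_r}u\le\kappa\,\max\left\{\frac{1+\gamma}{R-r},\ \frac1t\right\}^{\gamma}A,
\qquad A=R^\gamma M_q(u;R)=\Big(\frac1\omega\int_{B_R}u^q\Big)^{1/q}. \tag{4}
$$

*Proof.* We may assume $A<\infty$. By working in $B_{R'}$ and letting $R'\uparrow R$, we may also assume $u,bu\in L^1(B_R)$.

**Step 1: the weight.** Define
$$
h(x)=\min\Big\{t,\ \frac{R-|x|}{1+\gamma}\Big\},\qquad B^x=B_{h(x)}(x),\qquad v=h^\gamma u,\qquad H=\sup_{x\in B_R}h(x)^\gamma\langle u\rangle_{B^x}.
$$
If $q\ge1$, Jensen's inequality gives $H\le A$. If $q<1$, then $H<\infty$ because $\gamma>d$ and $u\in L^1$.

The function $h$ is Lipschitz with constant $1/(1+\gamma)$. Hence
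$$
h(x)^\gamma\le(1+1/\gamma)^\gamma h(y)^\gamma\le e\,h(y)^\gamma\qquad(y\in B^x). \tag{5}
$$
Apply (2) on $B^x$ with $f=bu$, multiply by $h(x)^\gamma$, and use (5). For almost every $x$,
$$
v(x)\le H+\int_{B_R}K(x,y)v(y)b(y)\,dy,\qquad K(x,y)=e\,\Gamma(x-y)\mathbf 1_{\{|x-y|<t\}}. \tag{6}
$$
The kernel $K$ is symmetric, and $\int K(x,y)b(y)\,dy\le\frac12$ by (3).

**Step 2: the truncation.** Let $w=(v-2H)_+$. Inserting $v\le2H+w$ on the right of (6) gives
$$
w(x)\le\int_{B_R}K(x,y)w(y)b(y)\,dy. \tag{7}
$$
Multiply by $b(x)$ and integrate. By Tonelli's theorem and the symmetry of $K$,
$$
\int_{B_R}wb\le\frac12\int_{B_R}wb .
$$
This integral is finite, since $wb\le t^\gamma ub$. Thus $wb=0$ a.e., and (7) gives $w=0$ a.e. That is,
$$v\le2H.$$
For $q\ge1$ this proves (4).

**Step 3: the case $q<1$.** By (5) and $v\le2H$, we have $u\le6H\,h(x)^{-\gamma}$ a.e. on $B^x$. Writing $u=u^{1-q}u^q$ in the definition of $H$ gives $H\le(6H)^{1-q}A^q$. Hence $v\le2H\le\kappa A$, which proves (4). ∎

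**Choosing $t$.** We have $\int_{B_t}\Gamma=t^2/(2(d-2))\le t^2/2$. Therefore
$$
\text{if } b\le\beta,\text{ then (3) holds with } t=(3\beta)^{-1/2}. \tag{8}
$$
Now let $b\in L^s(B_R)$ with $d/2<s<\infty$, and put $\sigma=2-d/s$ and $s'=s/(s-1)$. Note that $\sigma s'=d-(d-2)s'\in(0,d)$. By Hölder's inequality, the integral in (3) is at most
$$
\|\Gamma\|_{L^{s'}(B_t)}\|b\|_{L^s(B_R)}
=\frac{(d/(\sigma s'))^{1/s'}}{d(d-2)}\,t^\sigma R^{d/s}M_s(b;R)
\le\frac1\sigma\Big(\frac tR\Big)^\sigma R^2M_s(b;R).
$$
Choose $t$ to make the right side equal to $1/6$, or let $t\to\infty$ if $b=0$. Since $\sigma\le2$, (4) yields
$$
\sup_{B_r}u\le\kappa\max\left\{\frac{(1+\gamma)^2}{(1-\rho)^2},\ \frac6\sigma R^2M_s(b;R)\right\}^{\gamma/\sigma}M_q(u;R). \tag{9}
$$

It remains to eliminate $\lambda$. Only here do we use that $u$ is a supersolution.

**Lemma 4.** *A weak solution $u\not\equiv0$ is positive a.e. and satisfies*
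$$
\lambda R^2\langle u^{p-1}\rangle_{B_r}\le\rho^{-d}(1-\rho)^{-2}. \tag{10}
$$
*If $p<1$, then also*
$$
\lambda u(x)^{p-1}\le\frac{e(d+1)^2}{(R-|x|)^2}\qquad\text{for a.e. }x\in B_R. \tag{11}
$$

*Proof.* Positivity is the strong minimum principle for superharmonic functions. Let $\varphi$ be Lipschitz with compact support in $B_R$. The bounded $W^{1,2}$ function $\varphi^2/(u+\varepsilon)$ is an admissible test function, by mollification. It gives
$$
\lambda\int\frac{u^p\varphi^2}{u+\varepsilon}
=\int\left(\frac{2\varphi\nabla\varphi\cdot\nabla u}{u+\varepsilon}-\frac{\varphi^2|\nabla u|^2}{(u+\varepsilon)^2}\right)\le\int|\nabla\varphi|^2 .
$$
Take $\varphi=1$ on $B_r$, decreasing linearly in $|x|$ to $0$ at a radius $R'<R$. Letting $\varepsilon\downarrow0$ and $R'\uparrow R$ gives (10).

Let $p<1$ and let $x$ be a Lebesgue point. Put $\delta=R-|x|$ and $B=B_{d\delta/(d+1)}(x)$. Lemma 2, applied to $-u$ with $f=0$, gives $u(x)\ge\langle u\rangle_B$. The function $s\mapsto s^{p-1}$ is decreasing and convex. So Jensen's inequality and (10) for the balls $B\subset B_\delta(x)$ give
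$$
\lambda u(x)^{p-1}\le\lambda\langle u^{p-1}\rangle_B\le(1+1/d)^d(d+1)^2\delta^{-2}.
$$
This proves (11). ∎

**Proof of Theorem 1.** Put $b=\lambda u^{p-1}$ and $M=M_q(u;R)$. We may assume $M<\infty$.

*Case $p>1$.* Inequality (9) with $s=q/(p-1)$ reads
$$
\sup_{B_r}u\le\kappa\max\left\{\frac{(1+\gamma)^2}{(1-\rho)^2},\ \frac6\sigma\lambda R^2M^{p-1}\right\}^{\mu}M. \tag{12}
$$
Let $X=\rho^{-d}M^{p-1}/\langle u^{p-1}\rangle_{B_r}$. Since $q>p-1$, Hölder's inequality gives $X\ge1$. By (10), $\lambda R^2M^{p-1}\le X(1-\rho)^{-2}$. So the maximum in (12) is at most
$$\max\{(1+\gamma)^2,6/\sigma\}\,X(1-\rho)^{-2},$$
which proves (1).

*Case $p=1$.* Use (4) and (8) with $\beta=\lambda$.

*Case $p<1$.* By (11), $b\le12(d+1)^2/(R-r)^2$ on $B_{(R+r)/2}$. Apply (4) in that ball, with $t=(R-r)/(6(d+1))$ as given by (8). Then enlarge the domain of integration in $A$ to $B_R$. ∎

This completes the proof of the main theorem. Nothing below is needed for it.

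## 3. Comparison with the printed statement

### Subsolutions

For $p\ne1$, no constant independent of $\lambda$ works for all subsolutions. Take $0\le\psi\in C_c^\infty(B_1)$ with $\psi(0)=1$, and let
$$u(x)=1+a\,\psi(x/\varepsilon),\qquad a>0.$$
Then $-\Delta u\le\lambda u^p$ with $\lambda=\sup|\Delta u|$. As $\varepsilon\to0$, every average in Theorem 1 tends to $1$, while $\sup_{B_r}u\ge1+a$. Since $a$ is arbitrary, the estimates fail.

Our proof gives the following estimates for all nonnegative distributional subsolutions.

- For $p>1$, (12) holds. Inequality (1) also holds if the subsolution satisfies (10). Up to a factor $8$, (10) is the supersolution estimate used in Step 2 of the proof in [BGV].
- For $p=1$, Theorem 1(ii) holds unchanged.
- For $p<1$, put $k=(\lambda R^2)^{1/(1-p)}$. Then $-\Delta(u+k)\le R^{-2}(u+k)$, so $u+k$ satisfies the estimate for $p=1$ with $\lambda R^2$ replaced by $1$.

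Moreover, (9) gives explicit bounds for unbounded coefficients, the subject of [BGV, Theorems 3.8 and 3.9].

### The constant as $\rho\to0$

Our constant has the same power of $1-\rho$ as formula (3.5) of [BGV]. That formula, however, omits negative powers of $\rho$ that are present in Step 4 of its derivation, and it cannot hold as printed.

To see this, fix $q>2d/(d-2)$. The printed constant is bounded by some $C$, uniformly for $\rho\le1/2$ and $1<p<p_s$. Letting $r\to0$ would give
$$u(0)\le C\,M_q(u;R)$$
for smooth positive solutions, where we take $C\ge1$.

Apply this to the radial solutions with $\lambda=1$ and $u(0)=1$. As $p\uparrow p_s$, continuous dependence for the radial ODE shows that they converge locally uniformly to
$$U(x)=\Big(1+\frac{|x|^2}{d(d-2)}\Big)^{-(d-2)/2}.$$
We would obtain $1\le C\,M_q(U;R)$ for every $R$. This is false as $R\to\infty$.

### The constant as $q\downarrow d(p-1)/2$

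In (1) and (12), the term $6/\sigma$ may be replaced by $2\cdot6^p$, which stays bounded in this limit.

Indeed, we now know that $u$ is locally bounded when $M<\infty$. After shrinking $R$, we may assume that it is bounded. In the notation of Proposition 3, the functions
$$S(t)=\sup h^\gamma u,\qquad g(t)=\lambda e^pt^\sigma S(t)^{p-1}$$
are continuous and tend to $0$ as $t\to0$. By (5) and (2) with $f=\lambda u^p$, we have $S\le H+gS/2$. Thus $g\le1$ implies $S\le2H$, and then $S\le\kappa A$ as before.

Define $t_0$ by $2\cdot6^p\lambda t_0^\sigma A^{p-1}=1$. Since $(p-1)/q<2/3$, we have $e^p\kappa^{p-1}<2\cdot6^p$. So on $(0,t_0]$ the inequality $g\le1$ implies $g<1$. By continuity, $g(t_0)<1$. Hence $S(t_0)\le\kappa A$, which gives (12) with the new constant.

## 4. Lower bounds and consequences

The remaining estimates also need no iteration, and they do not need the John–Nirenberg lemma. We scale to $R=1$, which replaces $\lambda$ by $\lambda R^2$.

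The following inequalities are classical apart from the constants; see [A] and, for general operators, [Sir]. The lower bound on the Green function used in the proof is familiar from [BC].

**Theorem 5.** *Let $0\le u\in L^1_{\rm loc}(B_1)$ satisfy $-\Delta u\ge0$. Let $\rho,\tau\in(0,1)$ and $m=\inf_{B_\rho}u$. Then*
$$
M_q(u;1)\le\frac{2^{d+2}}{1-\rho}\left(\frac d{d-(d-1)q}\right)^{1/q}m
\qquad\text{for }1\le q<\frac d{d-1}, \tag{13}
$$
$$
M_q(u;\tau)\le\frac{2^{d+2}}{(1-\rho)(1-\tau)}\left(\frac{d\,\tau^{-d}}{d-(d-2)q}\right)^{1/q}m
\qquad\text{for }1\le q<\frac d{d-2}. \tag{14}
$$
*For $0<q<1$, both hold with the constants for $q=1$.*

*Proof.* Put $\delta(z)=1-|z|^2$. The Green function of $B_1$ [GT, §2.5] is given by
$$
d\omega\,G(z,y)=\int_a^\ell s^{1-d}\,ds,\qquad a=|z-y|,\qquad \ell^2=a^2+\delta(z)\delta(y).
$$
Since $\ell^2=1-2z\cdot y+|z|^2|y|^2$, we have $\delta(z)/2\le1-|z|\le\ell\le2$. On $[a,\ell]$ we have $2^{-d}s\le s^{1-d}\le a^{3-d}s^{-2}$. Integrating gives
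$$
2^{-d-1}\delta(z)\delta(y)\le d\omega\,G(z,y)\le\frac{a^{2-d}\delta(z)\delta(y)}{\ell(\ell+a)}\le2\delta(y)k(z,y),
$$
where
$$k(z,y)=\frac{|z-y|^{2-d}}{|z-y|+1-|z|}.$$
Consequently, for $x\in B_\rho$,
$$
G(z,y)\le\frac{2^{d+2}}{1-\rho}\,k(z,y)\,G(x,y).
$$
The Poisson kernel $P(z,\xi)=\lim_{s\uparrow1}G(z,s\xi)/(1-s)$ satisfies the same inequality.

For $u\in C^2(\overline{B_1})$, Green's representation formula therefore gives
$$
u(z)\le\frac{2^{d+2}}{1-\rho}\int_{\overline{B_1}}k(z,y)\,d\nu_x(y),\qquad
d\nu_x=G(x,\cdot)(-\Delta u)\,dy+P(x,\cdot)u\,dS.
$$
The measure $\nu_x$ is nonnegative and has mass $u(x)$.

Now apply Minkowski's integral inequality in $z$. For (13), use $k\le|z-y|^{1-d}$. For (14), use $k\le|z-y|^{2-d}/(1-\tau)$ on $B_\tau$. In both cases,
$$
\int_{B_1}|z-y|^{-\alpha}dz\le\int_{B_1}|z|^{-\alpha}dz=\frac{d\omega}{d-\alpha}\qquad(0<\alpha<d).
$$
This proves both estimates with $u(x)$ in place of $m$.

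For general $u$, apply them to $(u*\eta_\varepsilon)((1-2\varepsilon)\,\cdot)$, where $\eta_\varepsilon$ is a standard mollifier. Pass to an a.e. convergent subsequence and use Fatou's lemma. The case $q<1$ follows from $M_q\le M_1$. ∎

The range in (13) is optimal, even for supersolutions of $-\Delta u=\lambda u^p$, if the constant is to be independent of $\lambda$. Indeed, for $s<1$ the function $P(sx,\xi)+2-|x|^2$ is such a supersolution for small $\lambda$. As $s\uparrow1$, its value at $0$ is constant and its $L^{d/(d-1)}$ norm diverges. So (13) covers every exponent for which [BGV, Theorem 4.6] can hold; the range printed there is too large in high dimensions. Inequality (14) covers the range of [BGV, Theorem 4.8].

Now let $u\not\equiv0$ be a weak solution in $B_1$, and let $m=\inf_{B_\rho}u$.

**Harnack inequalities.** We have $\sup_{B_\rho}u\le\mathcal H\,m$ with the following constants.

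- If $0\le p\le1$, take $q=1$ in Theorem 1(ii) and in (13). This gives $\mathcal H=2^{d+2}dI/(1-\rho)$.
- If $1<p<d/(d-2)$, then $q=p$ is admissible in both (1) and (14). Take $\tau=(1+\rho)/2$ and write (14) as $M_p(u;\tau)\le Lm$. Apply (1) to $B_\rho\subset B_\tau$ and use $\langle u^{p-1}\rangle_{B_\rho}\ge m^{p-1}$. This gives $\mathcal H=IL^{1+(p-1)\mu}$.
- For any $p>1$, multiply the right side of (1) by $2^{d+2}d\,m/((1-\rho)M_1(u;1))$, which is at least $1$ by (13). This gives a constant depending on averages of $u$, as in [BGV, Theorem 5.1].

**Absolute bounds.** For $1<p<d/(d-2)$, the Harnack inequality and (10) give
$$
\sup_{B_\rho}u\le\mathcal H\,\big(\lambda\rho^d(1-\rho)^2\big)^{-1/(p-1)}.
$$
For $0\le p<1$, (11) gives directly
$$
\inf_{B_\rho}u\ge\left(\frac{\lambda(1-\rho)^2}{e(d+1)^2}\right)^{1/(1-p)}.
$$

**Gradient bounds.** Let $0<h<1-\rho$, and suppose that $S=\sup_{B_{\rho+h}}u$ is finite. With $\Gamma_h$ as in Lemma 2,
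$$
u=u*\frac{\mathbf 1_{B_h}}{|B_h|}+\lambda u^p*(\Gamma-\Gamma_h)\qquad\text{in }B_\rho .
$$
The gradient of the first kernel has total mass $d/h$. The gradient of the second has $L^1$ norm at most $\int_{B_h}|\nabla\Gamma|=h$. Hence
$$
\sup_{B_\rho}|\nabla u|\le\frac dh\,S+\lambda hS^p .
$$
Inserting the preceding bounds for $S$ gives explicit gradient estimates. They are independent of $u$ when $1<p<d/(d-2)$.

## References

[A] D. H. Armitage, *On the global integrability of superharmonic functions in balls*, J. London Math. Soc. (2) 4 (1971), 365–373.

[ACM] K. Akutagawa, G. Carron, R. Mazzeo, *The Yamabe problem on stratified spaces*, arXiv:1210.8054.

[AS] M. Aizenman, B. Simon, *Brownian motion and Harnack inequality for Schrödinger operators*, Comm. Pure Appl. Math. 35 (1982), 209–273.

[BC] H. Brezis, X. Cabré, *Some simple nonlinear PDE's without solutions*, Boll. Unione Mat. Ital. (8) 1-B (1998), 223–262.

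[BD] M. Bonforte, A. Di Castro, *Quantitative local estimates for nonlinear elliptic equations involving p-Laplacian type operators*, Riv. Mat. Univ. Parma 5 (2014), 213–271.

[BGV] M. Bonforte, G. Grillo, J. L. Vázquez, *Quantitative local bounds for subcritical semilinear elliptic equations*, Milan J. Math. 80 (2012), 65–118; arXiv:1201.5801. All numbering and comments refer to the arXiv version.

[CFG] F. Chiarenza, E. Fabes, N. Garofalo, *Harnack's inequality for Schrödinger operators and the continuity of solutions*, Proc. Amer. Math. Soc. 98 (1986), 415–425.

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[HK] A. M. Hinz, H. Kalf, *Subsolution estimates and Harnack's inequality for Schrödinger operators*, J. Reine Angew. Math. 404 (1990), 118–134.

[K] R. Z. Khas'minskii, *On positive solutions of the equation 𝔄u + Vu = 0*, Theory Probab. Appl. 4 (1959), 309–318.

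[PQS] P. Poláčik, P. Quittner, P. Souplet, *Singularity and decay estimates in superlinear problems via Liouville-type theorems, I*, Duke Math. J. 139 (2007), 555–579.

[Sim] C. G. Simader, *An elementary proof of Harnack's inequality for Schrödinger operators and related topics*, Math. Z. 203 (1990), 129–152.

[Sir] B. Sirakov, *Global integrability and weak Harnack estimates for elliptic PDEs in divergence form*, Anal. PDE 15 (2022), 197–216.
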